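\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,dsfont,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cum}{\mathfrak{c}}
\newcommand{\one}{\mathds{1}}
\newcommand{\col}{\mathsf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Fluctuations induced by liberating ensembles]{A master theorem for the fluctuations induced by asymptotically liberating ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free probability, Random matrices, Fluctuation moments, Complex Hadamard matrices}

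\begin{abstract}
Anderson and Farrell proved that delocalized random unitary matrices with signed permutation symmetry produce asymptotic freeness. Vazquez-Becerra computed the covariances of traces for four such ensembles, all built from the Discrete Fourier Transform. We determine the joint moments of all orders, with error $O(N^{-1/2})$, and the asymptotic joint law of the traces for every Anderson--Farrell ensemble. The law is a mixture of explicit Gaussian polynomials of degree at most two. As applications, we find the limit laws of the four ensembles for an arbitrary complex Hadamard matrix, one of them non-Gaussian, and we characterize the deterministic delocalized unitary matrices that produce second order freeness when combined with independent signed permutations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

All matrices are $N$-by-$N$, and the dependence on $N$ is suppressed. We write $\tr=\frac1N\Tr$, $\circ$ for the entrywise product, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\cum_n$ for the $n$-th classical cumulant. In particular, $\cum_2$ is the bilinear covariance. Let $\{U_i\}_{i\in I}$ be a finite family of random unitary matrices.

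\begin{definition}
A \textbf{letter} is a pair $x=(i,A)$, where $i\in I$ and $A$ is a deterministic matrix with $\Tr A=0$ and $\|A\|\le1$. A \textbf{word} of length $m\ge2$ is a sequence $w$ of letters $x_k=(i_k,A_k)$, $k\in\mathbb Z/m\mathbb Z$, with $i_k\ne i_{k+1}$ for all $k$. Its trace is
\[
T_w=\Tr\big(U_{i_1}A_1U_{i_1}^*\cdots U_{i_m}A_mU_{i_m}^*\big).
\]
\end{definition}

The trace of any fixed polynomial in matrices $U_iDU_i^*$, with the $D$'s deterministic and bounded, is a constant plus a linear combination of variables $T_w$ with bounded deterministic coefficients. To see this, merge cyclically adjacent factors with the same index, split each factor into a scalar and a traceless part, and induct on the number of factors. So it is enough to study the $T_w$.

Anderson and Farrell \cite{AF} call the ensemble \emph{asymptotically liberating} if $\E T_w=O(1)$ for words of each fixed length. This yields asymptotic freeness, as in Voiculescu's theorem on Haar unitary matrices \cite{Voi}. They proved that the following two conditions suffice:
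\begin{enumerate}[(I)]
\item the law of $\{U_i^*U_j\}_{i,j}$ is invariant under simultaneous conjugation by signed permutation matrices;
\item $\|(U_i^*U_j)(a,b)\|_p\le C_pN^{-1/2}$ for all $i\ne j$, all $a,b$, and all $p<\infty$.
\end{enumerate}

The fluctuations of $T_w$ depend on the ensemble. For a second word $w'$ with letters $x'_k=(i'_k,B_k)$ and length $m'$, and for $\tau\in\{0,1\}$, put
\[
C^\tau(w,w')=\one_{m=m'}\sum_{l=1}^m\Big(\prod_{k=1}^m\one_{i_k=i'_{l-k}}\tr(A_kB_{l-k})+\tau\prod_{k=1}^m\one_{i_k=i'_{l+k}}\tr(A_kB_{l+k}^T)\Big).
\]

\begin{definition}
The ensemble is \textbf{liberating of second order} of type $\tau$ if, for all sequences of words of fixed lengths, $\cum_2[T_w,T_{w'}]=C^\tau(w,w')+o(1)$ and $\cum_n[T_{w_1},\dots,T_{w_n}]\to0$ for $n\ge3$.
\end{definition}

Type $0$ is the behavior of independent Haar unitary matrices, and it gives second order freeness \cite{MS06,MSS}. Type $1$ is the behavior of independent Haar orthogonal matrices, and it gives real second order freeness \cite{Red,MP}.

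The closest earlier work is that of Vazquez-Becerra \cite{VB}; our references are to its arXiv version. Under (I) and (II), he proved that the cumulants of the $T_w$ are bounded. His main results, \cite[Theorems 4 and 5]{VB}, evaluate $\cum_2[T_w,T_{w'}]$ for four pairs of unitary matrices built from the Discrete Fourier Transform (DFT), by means of Gauss sums. He asks for a master theorem covering his cases, and for a treatment of general Hadamard matrices. The limits of the higher cumulants, and hence the limit laws, are not determined there.

Much more is known at first order for Hadamard and other delocalized matrices; see \cite{Kun,DLS,WZF} and the recent computation of traffic distributions in \cite{GJKP}. At second order, Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} treated Wigner and deterministic matrices. Their covariance involves the three forms $\tr(AB)$, $\tr(AB^T)$ and $\tr(A\circ B)$ that also appear below. General frameworks for permutation invariant matrices are developed in \cite{Male,Gab}.

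\subsection{Objectives and main results}

Our aim is to find the asymptotic joint law of the $T_w$ under (I) and (II) alone. It is convenient to allow several independent signed permutations. Fix a map $\col$ from $I$ to a finite set of \emph{colors}, and let
\begin{equation}\label{model}
U_i=Q_iW_{\col(i)},\qquad \|(Q_i^*Q_j)(a,b)\|_p\le C_pN^{-1/2}\quad(i\ne j,\ p<\infty).
\end{equation}
Here $Q=\{Q_i\}$ is any family of random or deterministic unitary matrices obeying the stated bound, and the $W_c$ are uniform signed permutation matrices, independent of each other and of $Q$. Every ensemble satisfying (I) and (II) is covered: with one color and $Q_i=U_i$, the joint law of the $T_w$ is unchanged. We write $Y=O_*(a_N)$ if $\|Y\|_p=O(a_N)$ for every $p<\infty$. Implied constants depend only on $p$, the lengths of the words, and the constants in \eqref{model}.

Let $P$ be the matrix with all entries $1/N$, and let $P^\perp=I_N-P$. The \emph{links} of a word are the matrices $V_k=Q_{i_k}^*Q_{i_{k+1}}$. We picture the word as a $2m$-gon with sides
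\[
y_{2k-1}=x_k,\qquad y_{2k}=V_k\qquad(\text{subscripts of $y$ modulo }2m).
\]
For letters $x=(i,A)$ and $x'=(j,B)$ of the same color, meaning $\col(i)=\col(j)$, put
\[
\alpha(x,x')=\tr(AB),\qquad\beta(x,x')=\tr(AB^T),\qquad\delta(x,x')=\tr(A\circ B).
\]
For letters of different colors these three numbers are zero. Define matrix-valued \emph{brackets} of two letters, or of two links, by
\begin{align*}
[x,x']_-&=\alpha P+\delta P^\perp,&[x,x']_+&=\beta P+\delta P^\perp,&[x,x']_0&=\delta I_N,\\
[V,V']_-&=V\circ V'^{\,T},&[V,V']_+&=V\circ V',&[V,V']_0&=V\circ V'.
\end{align*}
For a link, let $\dd(V)=\diag V\in\mathbb C^N$. For a letter, let $\dd(x)=N^{-1/2}P^\perp Z_{\col(i)}\diag A$, where the $Z_c$ are matrices of independent real standard Gaussians, independent of everything else. Thus
\begin{equation}\label{dcov}
\E\,\dd(x)\dd(x')^T=\delta(x,x')P^\perp .
\end{equation}
With all products ordered by increasing $j$, set
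\begin{align}
R_w&=\sum_{s=1}^m\dd(y_s)^T\Big(\prod_{j=1}^{m-1}[y_{s+j},y_{s-j}]_-\Big)\dd(y_{s+m}),\label{R}\\
\mu_w&=\one_{m\text{ even}}\Big(\Tr\prod_{j=1}^m[y_j,y_{j+m}]_+-2\cdot\one_{m\le4}\Tr\prod_{j=1}^m[y_j,y_{j+m}]_0\Big),\label{mu}\\
\Sigma(w,w')&=\one_{m=m'}\sum_{s=1}^m\Big(\Tr\prod_{j=1}^{2m}[y_j,y'_{2s-j}]_-+\Tr\prod_{j=1}^{2m}[y_j,y'_{2s+j}]_+\notag\\
&\hspace{5cm}-2\cdot\one_{m=2}\Tr\prod_{j=1}^{2m}[y_j,y'_{2s+j}]_0\Big).\label{Sigma}
\end{align}
These terms correspond to the reflections of the polygon, to its half-turn, and to the isomorphisms between two polygons. In Lemma \ref{xi} we construct a family $(\xi_w)$ which, given $Q$, is centered Gaussian, is independent of the $Z_c$, and satisfies $\E[\xi_w\xi_{w'}\mid Q]=\Sigma(w,w')$. Given $Q$, the variable
\[
\hT_w=\mu_w+R_w+\xi_w
\]
is a Gaussian polynomial of degree at most two.

\begin{theorem}\label{master}
For every ensemble \eqref{model} and all words $w_1,\dots,w_n$,
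\begin{equation}\label{mainest}
\E[T_{w_1}\cdots T_{w_n}\mid Q]=\E[\hT_{w_1}\cdots\hT_{w_n}\mid Q]+O_*(N^{-1/2}).
\end{equation}
The same estimate holds for conditional cumulants, and for unconditional moments and cumulants. Moreover, the bounded Lipschitz distance between the conditional laws of $(T_{w_1},\dots,T_{w_n})$ and $(\hT_{w_1},\dots,\hT_{w_n})$ given $Q$ tends to zero in probability.
\end{theorem}

No convergence of the letters or of $Q$ is assumed.

We next specialize to the four pairs of \cite{VB}. Let $F$ be any deterministic unitary matrix with $|F(a,b)|=N^{-1/2}$, so that $\sqrt NF$ is a complex Hadamard matrix. Put
\[
\Theta=F\circ F,\qquad\Phi=F\circ F^T,\qquad\Psi=F\circ F^*.
\]
Let $X$ be a diagonal matrix of independent uniform signs, independent of the signed permutations. When $I=\{1,2\}$, we rotate each word so that $i_1=1$; its length is $m=2r$. For a matrix $K$, let $K_k=K$ for odd $k$ and $K_k=K^*$ for even $k$. For two words of length $m$, define
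\begin{align*}
a_l(K)&=\Tr\prod_{k=1}^m\big(\tr(A_kB_{l-k})P+\tr(A_k\circ B_{l-k})P^\perp\big)K_k,&h_l^\pm&=\prod_{k=1}^m\tr(A_k\circ B_{l\pm k}),\\
b_l(K)&=\Tr\prod_{k=1}^m\big(\tr(A_kB^T_{l+k})P+\tr(A_k\circ B_{l+k})P^\perp\big)K_k,&e_l&=\one_{m=2}\,h_l^+ .
\end{align*}
Note that $a_l(P)=\prod_k\tr(A_kB_{l-k})$ and $b_l(P)=\prod_k\tr(A_kB_{l+k}^T)$. Sums over $l$ run over $1\le l\le m$.

\begin{theorem}\label{hadamard}
Define $C(w,w')=0$ if $m\ne m'$. If $m=m'$, define it according to the pair $(U_1,U_2)$:
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{-1}
\item for $(W_1,FW_2)$, \ $C=C_0:=\sum_{l\text{ even}}\big(a_l(P)+b_l(\Theta)-2e_l\big)$;
\item for $(W,FW)$, \ $C=C_0+\sum_{l\text{ odd}}\big(a_l(\Phi)+b_l(\Psi)-2e_l\big)$;
\item for $(W,XFW)$, \ $C=C_0+\sum_{l\text{ odd}}\big(h_l^-\Tr(\Phi\Phi^*)^r+h_l^+\Tr\Psi^{m}-2e_l\big)$;
\item for $(FW,XFW)$, \ $C=\sum_{l}\big(a_l(P)+b_l(\Theta^*\Theta)\big)$.
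\end{enumerate}
Let $\rho_w=0$ in cases \textup{(0)--(2)}, and $\rho_w=\sum_{k=1}^r\prod_{j=1}^r\tr(A_{k+j}A_{k+1-j})$ in case \textup{(3)}. Then, for every $n\ge2$,
\begin{equation}\label{hadcum}
\cum_n[T_{w_1},\dots,T_{w_n}]=\one_{n=2}\,C(w_1,w_2)+2^{n-1}(n-1)!\,\rho_{w_1}\cdots\rho_{w_n}+O(N^{-1/2}).
\end{equation}
Consider a finite family of words closed under adjoints. Along any subsequence on which $C$ and $\rho$ converge, the variables $T_w-\E T_w$ converge jointly in law to $\zeta_w+(\lim\rho_w)(G^2-1)$. Here $\zeta$ is centered Gaussian with covariance $\lim C$, and $G$ is an independent real standard Gaussian.
\end{theorem}

Thus cases (0)--(2) obey a central limit theorem for every complex Hadamard matrix, while case (3) in general does not. In particular, the bounded cumulants theorem of \cite{VB} cannot be strengthened to decay.

For the DFT, $\Phi=\Theta$, $\Psi=P$ and $\|\Theta\|^2\le2/N$. Up to $O(1/N)$, the four values of $C$ are then
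\begin{gather*}
\sum_{l\text{ even}}(a_l(P)-e_l),\qquad\sum_{l\text{ even}}a_l(P)+\sum_{l\text{ odd}}b_l(P)-\sum_le_l,\\
\sum_{l\text{ even}}a_l(P)+\sum_{l\text{ odd}}h_l^+-\sum_le_l,\qquad\sum_la_l(P).
\end{gather*}
This recovers \cite[Theorems 4 and 5]{VB}, with two corrections. First, the terms $e_l$, which matter only for $m=2$, are absent there. They are needed: in cases (0)--(2), if $m=2$ and the letters are diagonal, then $T_w=N^{-1}\Tr A_1\Tr A_2=0$ identically. Second, the term $2\rho_w\rho_{w'}$ is printed as $4\rho_w\rho_{w'}$ in \cite[Theorem 4(3)]{VB}, although the computation in \cite[Section 5]{VB} gives the factor $2$.

The first correction shows that $(W_1,FW_2)$, proposed in \cite{VB} as a liberating ensemble of second order, is not one. Our last theorem says what is required.

\begin{theorem}\label{criterion}
In \eqref{model}, let $\col$ be injective. Let $\tau=0$, or let $\tau=1$ and all $Q_i$ be real. Suppose that for all $i\ne j$ the matrix $V=Q_i^*Q_j$ satisfies, in probability,
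\begin{equation}\label{three}
\|V\circ\overline V-P\|\to0,\qquad\|V\circ V-\tau P\|\to0,\qquad\sum_{a,b}|V(a,b)|^4\to2+\tau .
\end{equation}
Then the ensemble is liberating of second order of type $\tau$. If $Q$ is deterministic, then \eqref{three} is also necessary. In fact, it follows from the covariance condition for words of lengths two and four.
\end{theorem}

\begin{corollary}\label{example}
Let $U_i=X_iFW_i$, with all the sign matrices $X_i$ and signed permutations $W_i$ independent. If $\|F\circ F\|\to0$, as for the DFT, the ensemble is liberating of second order of type $0$. If $F$ is real, it is liberating of second order of type $1$.
\end{corollary}

The proof of Theorem \ref{master} begins as in \cite{VB}, with M\"obius inversion and the graph sum bound of \cite{MS12}. We then replace the Gauss sums by the operator norm estimate familiar from Lindsey's lemma and quasirandom graphs; estimates of this kind are also used at first order \cite{WZF,GJKP}. The main new step is to count the surviving graphs through involutions of the polygons. Dihedral symmetries and fourth moment corrections play a similar role for Wigner matrices \cite{SSB,MMPS}.

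\subsection{Organization of this paper}

Section \ref{prelim} lists the tools we use and constructs $\xi$. Section \ref{graphs} expands the moments in graph sums and identifies those that survive. Theorem \ref{master} is proved in Section \ref{proofmaster}, and the other results in Section \ref{fluct}. Section \ref{remarks} contains examples and open questions.

\section{Preliminaries}\label{prelim}

\subsection{Partitions, cumulants, and inequalities}

Let $[M]=\{1,\dots,M\}$ and $[\pm M]=\{\pm1,\dots,\pm M\}$. Partitions are ordered by refinement, $\#\pi$ is the number of blocks of $\pi$, and $\Mob$ is the M\"obius function. The partition into level sets of $\mathbf j:[\pm M]\to[N]$ is $\ker\mathbf j$. We write $\|K\|_{(q)}$ for the Schatten $q$-norm. We use the following known facts.

\begin{enumerate}[(F1)]
\item Let $\theta$ be a partition of $[\pm M]$ with even blocks. Let $\mathcal G_\theta$ be the graph on its blocks with one edge joining the blocks of $-k$ and $k$, for each $k\in[M]$. If $\mathcal G_\theta$ has $q$ components, then
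\[
\Big|\sum_{\ker\mathbf i\ge\theta}\prod_{k}A_k(i_{-k},i_k)\Big|\le N^{q}\prod_k\|A_k\|.
\]
This is the bound of \cite{MS12}, since a graph with even degrees has no bridge; see \cite[Section 3.1]{VB}.
\item A real polynomial $f$ of degree at most $q$ in independent uniform signs, or in independent standard Gaussians, satisfies $\|f\|_p\le(p-1)^{q/2}\|f\|_2$ for $p\ge2$ \cite[Chapters 9 and 11]{OD}.
\item For independent uniform signs $\epsilon_s$, deterministic matrices $K_s$, and $p\ge2$, the noncommutative Khintchine inequality \cite{LP} gives
\[
\Big(\E\Big\|\sum_s\epsilon_sK_s\Big\|_{(p)}^p\Big)^{1/p}\le c_pN^{1/p}\Big(\sum_s\|K_s\|^2\Big)^{1/2}.
\]
\item The law of total cumulance \cite{Bri}: $\cum_n[Y_1,\dots,Y_n]$ is the sum, over partitions $\pi$ of $[n]$, of the joint cumulant of the variables $\cum_{|B|}[(Y_k)_{k\in B}\mid Q]$, $B\in\pi$.
\end{enumerate}

An entrywise product is a submatrix of a tensor product, so every bracket has operator norm at most $1$. By \eqref{model}, brackets of links have $\|\cdot\|_{(2)}=O_*(1)$.

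\subsection{The Gaussian family}

The adjoint of a letter is $(i,A)^*=(i,A^*)$. The adjoint of a word is $w^*=(x_1^*,x_m^*,\dots,x_2^*)$. Its $j$-th side is $y_{2-j}^*$, and $T_{w^*}=\overline{T_w}$.

\begin{lemma}\label{xi}
A family $(\xi_w)$ as described before Theorem \ref{master} exists, and it can be chosen so that $\hT_{w^*}=\overline{\hT_w}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of tuples $\omega=(c,a,b,u,v)$, where $c$ is a color, $a,b,u,v\in[N]$, and $a=b$ whenever $u=v$. Put $\omega^t=(c,b,a,v,u)$. For $x=(i,A)$ let
\[
\phi_x(\omega)=\one_{c=\col(i)}A(u,v)\big(N^{-1/2}\one_{u=v}+N^{-1}\one_{u\ne v}\big).
\]
For fixed $a,b$, we have
\begin{equation}\label{phi}
\sum_{c,u,v}\phi_x(\omega)\phi_{x'}(\omega)=[x,x']_+(a,b),\qquad\sum_{c,u,v}\phi_x(\omega)\phi_{x'}(\omega^t)=[x,x']_-(a,b).
\end{equation}
In both sums, the terms with $u=v$ contribute $[x,x']_0(a,b)$.

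For $\boldsymbol\omega\in\mathcal E^m$ put $f_w(\boldsymbol\omega)=\prod_k\phi_{x_k}(\omega_k)V_k(b_k,a_{k+1})$. If $m=2$, redefine $f_w$ to be zero when both $u_1=v_1$ and $u_2=v_2$. The dihedral group $\mathbb D_m$ of order $2m$ acts on $\mathcal E^m$ through the cyclic shift and the map $\boldsymbol\omega\mapsto(\omega_m^t,\dots,\omega_1^t)$. Take new independent real standard Gaussians $\eta(\boldsymbol\omega)$, $\boldsymbol\omega\in\bigcup_m\mathcal E^m$, and set
\[
\xi_w=(2m)^{-1/2}\sum_{\sigma\in\mathbb D_m}\sum_{\boldsymbol\omega\in\mathcal E^m}f_w(\sigma\boldsymbol\omega)\eta(\boldsymbol\omega).
\]
For $m=m'$, this gives $\E[\xi_w\xi_{w'}\mid Q]=\sum_\sigma\sum_{\boldsymbol\omega}f_w(\boldsymbol\omega)f_{w'}(\sigma\boldsymbol\omega)$. By \eqref{phi}, the reflections give the first terms of \eqref{Sigma} and the rotations give the second. When $m=2$, each of the two ways to match the letters comes from one rotation and one reflection. The deleted entries therefore give the third terms of \eqref{Sigma}.

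Since $\phi_{x^*}(\omega^t)=\overline{\phi_x(\omega)}$, the function $\overline{f_w}$ is $f_{w^*}$ composed with a reflection. Hence $\overline{\xi_w}=\xi_{w^*}$. We also have $\dd(y^*)=\overline{\dd(y)}$, $[y^*,z^*]_-=\overline{[z,y]_-}$, and $[y^*,z^*]_\star=[y,z]_\star^*$ for $\star\in\{+,0\}$. The summand in \eqref{R} depends only on $s$ modulo $m$, as one sees by transposing it. These identities give $\overline{R_w}=R_{w^*}$ and $\overline{\mu_w}=\mu_{w^*}$.
\end{proof}

\section{Graph Sums of Delocalized Matrices}\label{graphs}

Fix words $w_1,\dots,w_n$ and number all their letters by $[M]$. Let $\gamma(k)$ be the successor of $k$ in its word. The corners of the polygons are indexed by $[\pm M]$: the letter $x_k$ runs from $-k$ to $k$, and the link $V_k$ runs from $k$ to $-\gamma(k)$. So the sides define two fixed-point-free involutions of $[\pm M]$,
\[
\lambda:k\leftrightarrow-k,\qquad\ell:k\leftrightarrow-\gamma(k)\qquad(k\in[M]).
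\]
With $\widetilde A_k=W_{\col(i_k)}A_kW_{\col(i_k)}^*$, we have
\[
T_{w_1}\cdots T_{w_n}=\sum_{\mathbf j:[\pm M]\to[N]}\mathbf v(\mathbf j)\prod_k\widetilde A_k(j_{-k},j_k),\qquad\mathbf v(\mathbf j)=\prod_kV_k(j_k,j_{-\gamma(k)}).
\]
H\"older's inequality gives $\mathbf v(\mathbf j)=O_*(N^{-M/2})$, uniformly in $\mathbf j$. Consequently
\[
\mathcal V(\pi):=N^{M/2-\#\pi}\sum_{\ker\mathbf j\ge\pi}\mathbf v(\mathbf j)=O_*(1).
\]

\subsection{Reduction to diagrams}

A \emph{diagram} $D$ is a pairing of $[M]$ together with a type for each pair $\{k,l\}$. The type determines a partition of $\{\pm k,\pm l\}$ and a weight, with $\alpha,\beta,\delta$ evaluated at $(x_k,x_l)$:
\[
\begin{array}{c|c|c}
\text{type}&\text{blocks}&\text{weight}\\\hline
\bullet&\{k,-k,l,-l\}&\delta\\
-&\{k,-l\},\ \{-k,l\}&\alpha-\delta\\
+&\{k,l\},\ \{-k,-l\}&\beta-\delta\\
\mathrm f&\{k,-k\},\ \{l,-l\}&-\delta
\end{array}
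\]
Let $\pi_D$ be the resulting partition of $[\pm M]$, and let $\val(D)$ be $\mathcal V(\pi_D)$ times the product of the weights. Equivalently,
\begin{equation}\label{val}
\val(D)=\sum_{\ker\mathbf j\ge\pi_D}\mathbf v(\mathbf j)\prod_{\{k,l\}}c_{kl},
\end{equation}
where $c_{kl}$ is the weight for type $\bullet$, and the weight divided by $N$ for the other types.

\begin{proposition}\label{wick}
$\E[T_{w_1}\cdots T_{w_n}\mid Q]=\sum_D\val(D)+O_*(N^{-1/2})$.
\end{proposition}

\begin{proof}
We may assume $N\ge2M$, since both sides are $O_*(1)$ for bounded $N$. Give each corner the color of its letter. Call a partition \emph{admissible} if its blocks are even and monochromatic. Let $\ker_\col\mathbf j$ be the partition of the corners by color and by the value of $\mathbf j$. Put $\mathbf a(\mathbf i)=\prod_kA_k(i_{-k},i_k)$.

Averaging over the signs shows that $\E\prod_k\widetilde A_k(j_{-k},j_k)$ vanishes unless $\pi=\ker_\col\mathbf j$ is admissible. In that case, averaging over the permutations gives the mean of $\mathbf a(\mathbf i)$ over $\{\ker_\col\mathbf i=\pi\}$. Thus
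\[
\E[T_{w_1}\cdots T_{w_n}\mid Q]=\sum_{\pi\text{ admissible}}\overline{\mathbf v}(\pi)\sum_{\ker_\col\mathbf i=\pi}\mathbf a(\mathbf i),
\]
where $\overline{\mathbf v}(\pi)$ is the mean of $\mathbf v(\mathbf j)$ over $\{\ker_\col\mathbf j=\pi\}$. This set contains all but a fraction $O(1/N)$ of $\{\ker\mathbf j\ge\pi\}$. Hence $\overline{\mathbf v}(\pi)=N^{-M/2}(\mathcal V(\pi)+O_*(N^{-1}))$. Put $\mathcal A(\theta)=\sum_{\ker\mathbf i\ge\theta}\mathbf a(\mathbf i)$. M\"obius inversion among monochromatic partitions gives
\[
\E[T_{w_1}\cdots T_{w_n}\mid Q]=\sum_{\pi\le\theta\text{ admissible}}\Mob(\pi,\theta)\,N^{-M/2}\mathcal A(\theta)\,\big(\mathcal V(\pi)+O_*(N^{-1})\big).
\]

A component of $\mathcal G_\theta$ with a single edge is a loop, and it contributes the factor $\Tr A_k=0$ to $\mathcal A(\theta)$. So we may assume that every component has at least two edges. By (F1), $N^{-M/2}\mathcal A(\theta)$ is then bounded, and it is $O(N^{-1/2})$ unless every component has exactly two edges.

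A component with two edges $k,l$ has the blocks of type $\bullet$, $-$, or $+$. It contributes $N\delta$, $N\alpha$, or $N\beta$, respectively. In the last two cases, $\pi$ must agree with $\theta$ on $\{\pm k,\pm l\}$. In the first case, $\pi$ either keeps the block or splits it according to one of the types $-,+,\mathrm f$, and each split has M\"obius factor $-1$. Collecting the coefficient of $\mathcal V(\pi)$ gives the weights in the table. Pairs of different colors have weight zero, so they may be included.
\end{proof}

\subsection{The diagrams that survive}

Let $\Gamma_D$ be the graph whose vertices are the blocks of $\pi_D$ and whose edges are the links. Its half-edges are the corners, and every degree is $2$ or $4$. An edge is \emph{lone} if it joins two distinct vertices and no other edge joins the same two vertices.

\begin{lemma}\label{lone}
If $\Gamma_D$ has a lone edge, then $\val(D)=O_*(N^{-1/2})$.
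\end{lemma}

\begin{proof}
The quantity $\mathcal V(\pi_D)$ is an average, over labelings of the vertices, of a product of entries of the matrices $\sqrt NV_k$. Fix all labels except the labels $a,b$ of the endpoints of the lone edge $V$. The product over the other edges has the form $f(a)h(b)$, with $f(a),h(b)=O_*(1)$ uniformly in the labels. Since $\|V\|=1$,
\[
\Big|\frac1{N^2}\sum_{a,b}f(a)\sqrt NV(a,b)h(b)\Big|\le N^{-1/2}\Big(\frac1N\sum_a|f(a)|^2\Big)^{1/2}\Big(\frac1N\sum_b|h(b)|^2\Big)^{1/2}=O_*(N^{-1/2}).
\]
Now average over the fixed labels.
\end{proof}

A \emph{symmetry} of $D$ is a fixed-point-free involution $\nu$ of the corners that preserves each block of $\pi_D$ and commutes with $\ell$. A component of $\Gamma_D$ is \emph{exceptional} if it is one vertex with two loops, or two vertices joined by four edges.

\begin{lemma}\label{sym}
If $\Gamma_D$ has a lone edge, then $D$ has no symmetry. Otherwise $D$ has exactly $3^b$ symmetries, where $b$ is the number of exceptional components. Every symmetry commutes with $\lambda$.
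\end{lemma}

\begin{proof}
A symmetry maps each edge to an edge with the same endpoints. It can map an edge to itself only by exchanging the two half-edges, and the edge must then be a loop. So a symmetry is chosen independently on each class of edges with the same endpoints.

On a class of $d$ non-loop edges, the choice is a perfect matching of the class. There are $0,1,0,3$ choices for $d=1,2,3,4$. A class with $d=3$ leaves exactly one more half-edge at each endpoint, so it forces a lone edge. For a single loop there is one choice.

Finally, the three fixed-point-free involutions of a four-element set commute with one another. This gives three choices for a vertex with two loops. It also shows that $\nu$ commutes with $\lambda$, because both preserve the set $\{\pm k,\pm l\}$ for each pair $\{k,l\}$ of $D$.
\end{proof}

\section{The Master Theorem}\label{proofmaster}

\begin{proof}[\textbf{Proof of Theorem \ref{master}}]
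By Proposition \ref{wick} and Lemma \ref{lone}, the estimate \eqref{mainest} follows from the exact identity
\begin{equation}\label{exact}
\sum_{D\text{ without lone edges}}\val(D)=\E[\hT_{w_1}\cdots\hT_{w_n}\mid Q].
\end{equation}
We use Lemma \ref{sym} and the identity $1=(3-2)^b$ to write the left side as
\begin{equation}\label{incl}
\sum_{(D,\mathcal Z,\nu)}(-2)^{|\mathcal Z|}\val(D).
\end{equation}
Here $D$ is any diagram, $\mathcal Z$ is a set of exceptional components of $\Gamma_D$, and $\nu$ is a symmetry of the part of $D$ outside $\mathcal Z$. Diagrams with a lone edge do not occur, since they admit no $\nu$.

\smallskip\noindent\emph{Step 1: the components in $\mathcal Z$.}
All vertices of an exceptional component have type $\bullet$. Its set of corners is therefore invariant under both $\lambda$ and $\ell$, so it consists of whole words, and it splits off as a factor in \eqref{val}. Words have length at least two, which leaves three possibilities:
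\begin{itemize}
\item one word of length two, with its letters paired;
\item one word of length four, with opposite letters paired;
\item two words of length two, with their letters paired across in one of two ways.
\end{itemize}
In the first two cases the factor is $\Tr\prod_{j=1}^m[y_j,y_{j+m}]_0$. In the third it is $\Tr\prod_{j=1}^4[y_j,y'_{2s+j}]_0$, with $s\in\{1,2\}$. Multiplied by $-2$, these are the correction terms in \eqref{mu} and \eqref{Sigma}.

\smallskip\noindent\emph{Step 2: summing over $D$ for fixed $\nu$.}
Consider now only the words outside $\mathcal Z$. Fix a fixed-point-free involution $\nu$ of their corners commuting with $\lambda$ and $\ell$. We sum \eqref{val} over the diagrams that have $\nu$ as a symmetry.

Suppose that $\nu(k)=\pm l$, where $k\ne l$ are in $[M]$. Then $\{k,l\}$ must be a pair of $D$, of type $\bullet$ or $\pm$. Both types force $\mathbf j=\mathbf j\circ\nu$ on these four corners. Under that constraint, the two types together contribute
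\[
\delta\one_{j_{-k}=j_k}+\frac{\beta-\delta}N=[x_k,x_l]_+(j_{-k},j_k)\quad\text{or}\quad\delta\one_{j_{-k}=j_k}+\frac{\alpha-\delta}N=[x_k,x_l]_-(j_{-k},j_k),
\]
according to the sign.

The other letters satisfy $\nu(k)=-k$. They can be paired among themselves in any way, each pair having type $\bullet$ or $\mathrm f$. Both types force $j_{-k}=j_k$ and $j_{-l}=j_l$. Together they contribute
\[
\delta\big(\one_{j_k=j_l}-N^{-1}\big)=\E\big[\dd(x_k)(j_k)\,\dd(x_l)(j_l)\big],
\]
by \eqref{dcov}. By Wick's formula, the total for $\nu$ is thus the expectation over the $Z_c$ of
\begin{equation}\label{nusum}
\sum_{\mathbf j=\mathbf j\circ\nu}\mathbf v(\mathbf j)\prod_{\substack{k<l\\\nu(k)=\pm l}}[x_k,x_l]_\pm(j_{-k},j_k)\prod_{\nu(k)=-k}\dd(x_k)(j_k).
\end{equation}

\smallskip\noindent\emph{Step 3: summing over $\nu$.}
Commuting with $\lambda$ and $\ell$ means that $\nu$ is an automorphism of the union of the polygons that sends letters to letters and links to links. The sum \eqref{nusum} factors over the orbits of $\nu$ on the polygons. Under the constraint $\mathbf j=\mathbf j\circ\nu$, two links exchanged by $\nu$ give an entry of $[V,V']_+$ if $\nu$ preserves their orientation, and of $[V,V']_-$ if it reverses it. A link mapped to itself gives an entry of $\dd(V)$. The possibilities on an orbit are as follows.
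\begin{itemize}
\item Two polygons of the same size are exchanged by $y_j\mapsto y'_{2s-j}$ or by $y_j\mapsto y'_{2s+j}$, with $s\in[m]$. The factor is the corresponding trace in \eqref{Sigma}.
\item A polygon with $m$ even is mapped to itself by the half-turn $y_j\mapsto y_{j+m}$. The factor is the first trace in \eqref{mu}.
\item A polygon is mapped to itself by the reflection $y_{s+j}\mapsto y_{s-j}$, with $s\in[m]$. The factor is the $s$-th summand of \eqref{R}.
\end{itemize}
None of these maps fixes a corner, and the choices on different orbits are independent. Together with Step 1, this shows that \eqref{incl} equals
\[
\sum_{\varpi}\ \prod_{\{a,b\}\in\varpi}\Sigma(w_a,w_b)\ \E\Big[\prod_{\{a\}\in\varpi}(\mu_{w_a}+R_{w_a})\ \Big|\ Q\Big],
\]
where $\varpi$ runs over the partitions of $[n]$ into singletons and pairs. By Wick's formula for $\xi$, this is the right side of \eqref{exact}.

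\smallskip\noindent\emph{Step 4: cumulants and laws.}
Each $\val(D)$ is $O_*(1)$, so all the conditional moments in \eqref{mainest} are $O_*(1)$. Cumulants are polynomials in moments, so H\"older's inequality gives the assertions about them.

Let $\mathcal P_L$ be the set of laws on $\mathbb R^{2n}$ whose coordinates are Gaussian polynomials of degree at most two and $L^2$ norm at most $L$. We claim that for each $\varepsilon>0$ there is an integer $q$ with the following property: if the moments of degree at most $q$ of a law are within $1/q$ of those of a law in $\mathcal P_L$, then the two laws are at bounded Lipschitz distance at most $\varepsilon$.

If not, choose a violating pair for each $q$. By (F2), a subsequence of the laws in $\mathcal P_L$ converges weakly and in moments. The limit has $L^p$ norms $O(p)$, so it is determined by its moments. The other law of each pair then converges to the same limit, a contradiction.

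By Lemma \ref{xi}, the estimate \eqref{mainest} also covers mixed moments with complex conjugates, and $\E[|\hT_w|^2\mid Q]=O_*(1)$. So the conditional law of $(\hT_{w_1},\dots,\hT_{w_n})$ lies in $\mathcal P_L$ with probability close to one when $L$ is large, uniformly in $N$. The claim and Markov's inequality finish the proof.
\end{proof}

\section{Fluctuation moments}\label{fluct}

Given $Q$, the first cumulant of $\hT$ is $\mu_w+\E[R_w\mid Q]$, the second is $\Sigma(w,w')+\cum_2[R_w,R_{w'}\mid Q]$, and the higher ones are those of $R$. We will use a consequence of Wick's formula and \eqref{dcov}:
\begin{enumerate}[(F5)]
\item If $K_1,\dots,K_n$ are functions of $Q$ with $PK_a=K_aP=0$, the conditional joint cumulant of $n$ forms $\dd(x_a)^TK_a\dd(x_a')$ is a linear combination of traces of products containing each $K_a$, or its transpose, exactly once. The coefficients are products of $\delta$'s.
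\end{enumerate}
For a unitary matrix $V$, write $\kappa=\sum_{a,b}|V(a,b)|^4$ and $\Delta=V\circ\overline V-P$. Since $V\circ\overline V$ is doubly stochastic,
\begin{equation}\label{Delta}
\Delta P=P\Delta=0,\qquad\Tr\Delta\Delta^T=\kappa-1 .
\end{equation}

\subsection{Hadamard matrices}

Case (3) and Corollary \ref{example} need the following lemma, which we prove at the end of the section.

\begin{lemma}\label{FXF}
Let $V=F^*XF$, $\Omega=\Theta^*\Theta$, and $\Delta'=V\circ V-\Omega$. Then
\begin{enumerate}[\upshape(i)]
\item $\|\Delta\|_{(q)}+\|\Delta'\|_{(q)}=O_*(N^{1/q-1/2})$ for each $q\ge2$;
\item $\Tr(K\Delta')=O_*(N^{-1/2}\|K\|_{(2)})$ for deterministic $K$;
\item $\kappa=2+\Tr\Omega^2+O_*(N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{hadamard}}]
Let $V=Q_1^*Q_2$, so that the links alternate between $V$ and $V^*$. In the four cases $V$ equals $F$, $F$, $XF$, and $F^*XF$. The bound in \eqref{model} is clear in the first three cases and follows from (F2) in the last.

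Put $g=N^{-1/2}\Tr X$. Call a random variable \emph{concentrated} if it is a deterministic quantity plus $O_*(N^{-1/2})$. We will show that, given $Q$:
\begin{itemize}
\item the mean of $\hT_w$ is $\rho_wg^2$ plus a concentrated variable;
\item the covariance of $\hT_w$ and $\hT_{w'}$ is $C(w,w')+O_*(N^{-1/2})$;
\item the higher cumulants are $O_*(N^{-1/2})$.
\end{itemize}
Since $\cum_n[g^2,\dots,g^2]=2^{n-1}(n-1)!+O(1/N)$, Theorem \ref{master} and (F4) then give \eqref{hadcum}. A limit of $C$ is a limit of covariances, so $\zeta$ exists. The stated limit law is determined by its moments, so convergence in law follows.

Let $\kappa'=\sum_{a,b}|V(a,b)V(b,a)|^2$. Sorting the terms of \eqref{Sigma} by the parity of the shift gives, for $m=m'$,
\begin{equation}\label{two}
\begin{split}
\Sigma(w,w')={}&\sum_{l\text{ even}}\big(a_l(V\circ\overline V)+b_l(V\circ V)-2\kappa e_l\big)\\
&+\one_{\col(1)=\col(2)}\sum_{l\text{ odd}}\big(a_l(V\circ V^T)+b_l(V\circ V^*)-2\kappa'e_l\big).
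\end{split}
\end{equation}
Because $m$ is even, each reflection in \eqref{R} fixes either two letters or two links.

\smallskip\noindent\emph{Cases \textup{(0)} and \textup{(1)}.}
Here $V\circ\overline V=P$ and $\kappa=\kappa'=1$. A reflection fixing letters contributes zero to $R_w$, since its first bracket is $P$ and $\dd(x)^TP=0$. So $\mu_w+R_w$ is deterministic, and \eqref{two} equals $C$.

\smallskip\noindent\emph{Case \textup{(2)}.}
The reflections fixing letters vanish for the same reason, and again $\kappa=\kappa'=1$. Now
\[
V\circ V=\Theta,\qquad V\circ V^T=X\Phi X,\qquad V\circ V^*=X\Psi X,\qquad\dd(V)=X\diag F.
\]
In each term of $\mu_w$, $R_w$ and $\Sigma$ that involves $X$, move the factors $X$ onto the adjacent letter brackets. Such a bracket becomes $\delta I_N$ plus a bounded multiple of $XPX=uu^T$, where $u=N^{-1/2}\diag X$.

After expanding, every term containing $uu^T$ is a product of bounded factors, at least one of which is $u^TKu$ or $z^Tu$. Here $K$ and $z$ are deterministic, $\|K\|_{(2)}\le1$, and $z$ has Euclidean norm at most $1$. By (F2) and $|\Tr K|\le\sqrt N$, both factors are $O_*(N^{-1/2})$. The terms without $uu^T$ are deterministic. Hence $\mu_w+R_w$ is concentrated and
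\[
a_l(X\Phi X)=h_l^-\Tr(\Phi\Phi^*)^r+O_*(N^{-1/2}),\qquad b_l(X\Psi X)=h_l^+\Tr\Psi^m+O_*(N^{-1/2}),
\]
where we used $\Psi=\Psi^*$. So \eqref{two} equals $C+O_*(N^{-1/2})$.

\smallskip\noindent\emph{Case \textup{(3)}.}
Now $V=V^*$. Every $-$ bracket of links is $P+\Delta$, every $+$ bracket of links is $\Omega+\Delta'$, and $\kappa'=\kappa$. Also $\dd(V)=gN^{-1/2}(1,\dots,1)^T$ and $\|\Omega\|_{(2)}\le1$. By \eqref{Delta} and Lemma \ref{FXF},
\begin{equation}\label{trDelta}
\Tr\Delta=g^2-1,\qquad\Tr\Delta^2=\kappa-1,\qquad\Tr\Delta^k=O_*(N^{-1/2})\quad(k\ge3),
\end{equation}
and $\Tr\Delta'^2=\kappa-\Tr\Omega^2-2\Tr\Omega\Delta'=2+O_*(N^{-1/2})$.

We claim that, for $k\ge2$ and letter brackets $L_j=\delta_jI_N+\beta_j'P$,
\begin{equation}\label{claim}
\Tr\prod_{j=1}^kL_j(\Omega+\Delta')=\Tr\prod_{j=1}^kL_j\Omega+2\cdot\one_{k=2}\,\delta_1\delta_2+O_*(N^{-1/2}).
\end{equation}
Expand the left side. A term with exactly one $\Delta'$ contains an $\Omega$, and Lemma \ref{FXF}(ii) applies. A term with at least three factors $\Delta'$ is $O(\|\Delta'\|_{(3)}^3)$. A term with two factors $\Delta'$ and a factor $\Omega$ or $P$ is $O(\|\Delta'\|_{(4)}^2)$. Both bounds are $O_*(N^{-1/2})$. The only other term containing $\Delta'$ is $\delta_1\delta_2\Tr\Delta'^2$, for $k=2$. This proves \eqref{claim}.

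We have $a_l(P+\Delta)=a_l(P)+h_l^-\Tr\Delta^m$, and $h_l^-=e_l$ when $m=2$. So \eqref{two}, \eqref{trDelta} and \eqref{claim} give
\begin{equation}\label{Sigma3}
\Sigma(w,w')=C(w,w')-\one_{m=m'}(\kappa-1)\sum_le_l+O_*(N^{-1/2}).
\end{equation}

The reflections fixing links contribute exactly $\rho_wg^2$ to $R_w$, because $P+\Delta$ fixes constant vectors. A reflection fixing the letters $x_k,x_{k+r}$ contributes $\dd(x_k)^T\Delta^r\dd(x_{k+r})$ times a product of $\delta$'s. By (F5) and \eqref{trDelta}, all conditional cumulants of $R$ of order at least two are $O_*(N^{-1/2})$, except the covariance of two words of length two. That covariance is $(e_1+e_2)(\kappa-1)$, and it cancels the second term of \eqref{Sigma3}.

It remains to check the mean. For $m\ge4$, both $\mu_w$ and the conditional mean of the reflections fixing letters are concentrated, by \eqref{trDelta}, \eqref{claim} and Lemma \ref{FXF}(iii). For $m=2$ their sum is
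\[
\big(\delta g^2+(\beta-\delta)\Tr P(\Omega+\Delta')-2\delta g^2\big)+\delta(g^2-1),
\]
with $\beta,\delta$ evaluated at $(x_1,x_2)$. The terms in $g^2$ cancel, and what remains is concentrated by Lemma \ref{FXF}(ii).
\end{proof}

\subsection{Liberating ensembles of second order}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
Since $\col$ is injective, a bracket of two letters vanishes unless their indexes agree. So reflections fixing a link contribute nothing, as they match two adjacent letters. In every nonzero term that remains, the link brackets are
\[
V_k\circ\overline{V_k}=P+\Delta_k\quad(\text{sign }-),\qquad V_k\circ V_k=\tau P+\Delta_k'\quad(\text{signs }+,0).
\]
If $\tau=1$, then $\Delta_k'=\Delta_k$.

Assume \eqref{three}, and write $o_*(1)$ for convergence to zero in every $L^p$. The matrices $\Delta_k,\Delta'_k$ have operator norm $o_*(1)$ and Schatten $2$-norm $O_*(1)$. So a product of at least three of them has trace $o_*(1)$. For a fixed matching of the letters, the first two traces in \eqref{Sigma} are
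\[
\prod\alpha+\Big(\prod\delta\Big)\Tr(\Delta_1\cdots\Delta_m),\qquad\tau\prod\beta+\Big(\prod\delta\Big)\Tr(\Delta'_1\cdots\Delta'_m)+o_*(1).
\]
Indeed, the first formula, and the second when $\tau=1$, follow from \eqref{Delta}. When $\tau=0$, any term of the second trace that contains $P$ is $O(\|\Delta_1'\|)$.

Moreover, $R_w=0$ for odd $m$. For $m=2r$, it is a combination of the forms $\dd(x_k)^T\Delta_k\cdots\Delta_{k+r-1}\dd(x_{k+r})$. By (F5), conditional cumulants of $\hT$ of order at least three are $o_*(1)$. The conditional covariance is $C^\tau+o_*(1)$, except possibly for two words of length two on the same pair of indexes. In that case there is one more term, a product of two $\delta$'s times
\begin{equation}\label{defect}
(\kappa-1)+(\kappa-\tau)-2\kappa+(\kappa-1)=\kappa-2-\tau .
\end{equation}
The four summands come from the three terms of \eqref{Sigma} and from $R$. By \eqref{three}, this term is $o_*(1)$ too.

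The conditional mean is zero if $m$ is odd or $m=2$. For $m=2r\ge6$, the same estimates show that it is $\tau\prod_{k=1}^r\beta(x_k,x_{k+r})+o_*(1)$. For $m=4$ there is one more term, $\delta(x_1,x_3)\delta(x_2,x_4)$ times $(\kappa-\tau)-2\kappa+2(\kappa-1)$, which again equals $\kappa-2-\tau$. So every conditional mean is deterministic up to $o_*(1)$. Theorem \ref{master} and (F4) now prove sufficiency.

Conversely, let $Q$ be deterministic and fix $i\ne j$. Let $A$ be traceless and diagonal with entries $\pm1$, except for one zero when $N$ is odd. Put $\sigma=\tr A^2$, so that $\sigma\to1$. All nonzero letter brackets formed from $A$ equal $\sigma I_N$.

For $w=((i,A),(j,A))$, we get $\Sigma(w,w)=0$ and $\cum_2[R_w,R_w]=\sigma^2(\kappa-1)$, whereas $C^\tau(w,w)=(1+\tau)\sigma^2$. Hence $\kappa\to2+\tau$.

For $w=((i,A),(j,A),(i,A),(j,A))$, the variable $R_w$ is real, so
\[
\cum_2[\hT_w,\hT_w]\ge\Sigma(w,w)=2\sigma^4\big(1+\|\Delta\|_{(4)}^4+\|V\circ V\|_{(4)}^4\big),
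\]
whereas $C^\tau(w,w)=2(1+\tau)\sigma^4$. If $\tau=0$, both Schatten norms must tend to zero. If $\tau=1$, then $\|V\circ V\|_{(4)}^4=1+\|\Delta\|_{(4)}^4$, so $\|\Delta\|_{(4)}\to0$. In both cases \eqref{three} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{example}}]
For $i\ne j$, the matrix $Q_i^*Q_j=F^*X_iX_jF$ has the law of $F^*XF$. If $\|\Theta\|\to0$, then $\|\Omega\|_{(2)}\le\|\Theta\|\to0$. If $F$ is real, then $\Omega=P$. In either case, parts (i) and (iii) of Lemma \ref{FXF} give \eqref{three}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{FXF}}]
Write $V=\sum_s\epsilon_sE_s$, where the $\epsilon_s$ are the signs in $X$ and $E_s(a,b)=\overline{F(s,a)}F(s,b)$. The $E_s$ are mutually orthogonal projections of rank one. The map $K\mapsto NE_s\circ K$ is conjugation by a diagonal unitary matrix. We have
\[
\Delta=\sum_{s\ne t}\epsilon_s\epsilon_t\,E_s\circ\overline{E_t},\qquad\Delta'=\sum_{s\ne t}\epsilon_s\epsilon_t\,E_s\circ E_t .
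\]

(i) We use the standard decoupling identity. If $J$ is a uniform random subset of $[N]$, then
\[
\Delta'=4\,\E_J\sum_{s\in J}\epsilon_s\,E_s\circ K_J,\qquad K_J=\sum_{t\notin J}\epsilon_tE_t .
\]
Since $\|K_J\|\le1$, we have $\|E_s\circ K_J\|\le1/N$. Apply (F3) conditionally on $J$ and on $(\epsilon_t)_{t\notin J}$. With Jensen's inequality, this gives $(\E\|\Delta'\|_{(p)}^p)^{1/p}\le4c_pN^{1/p-1/2}$. For $p\ge q$, use $\|\cdot\|_{(q)}\le N^{1/q-1/p}\|\cdot\|_{(p)}$. The proof for $\Delta$ is the same, with $\overline{K_J}$ in place of $K_J$.

(ii) The coefficients of $\Tr(K\Delta')$ are $k_{st}=\Tr\big((K\circ E_t^T)E_s\big)$. Bessel's inequality gives $\sum_s|k_{st}|^2\le N^{-2}\|K\|_{(2)}^2$. Sum over $t$ and apply (F2).

(iii) The fourth moment formula for sums of signs gives
\[
\E|V(a,b)|^4=2N^{-2}+|\Omega(a,b)|^2-2N^{-3},
\]
so $\E\kappa=2+\Tr\Omega^2-2/N$. Next,
\[
\kappa=\sum_{\mathbf s\in[N]^4}\epsilon_{s_1}\epsilon_{s_2}\epsilon_{s_3}\epsilon_{s_4}\,k(\mathbf s),\qquad k(\mathbf s)=\Big|\sum_aF(s_1,a)\overline{F(s_2,a)}F(s_3,a)\overline{F(s_4,a)}\Big|^2 .
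\]
By Parseval's identity, the sum of $k$ over any one of its arguments is $N^{-2}$. In particular, $0\le k\le N^{-2}$.

Reduce $\kappa$ to a multilinear polynomial in the signs. Its coefficients are nonnegative. Those of degree four are $O(N^{-2})$ and have sum at most $N$. Those of degree two come from tuples with a repeated entry; they are $O(N^{-1})$ and have sum $O(1)$. Hence the variance of $\kappa$ is $O(1/N)$, and (F2) completes the proof.
\end{proof}

\section{Concluding remarks}\label{remarks}

\begin{enumerate}
\item Different Hadamard matrices give different fluctuations. For diagonal letters, $b_l(\Theta)=h_l^+\Tr(\Theta\Theta^*)^r$. The last trace equals $1$ for real $F$, and it tends to $0$ for the DFT when $r\ge2$. If $F$ is the tensor product of a DFT of fixed odd order $q$ with a normalized real Hadamard matrix, it equals $q^{1-r}$. So case (0) of Theorem \ref{hadamard} exhibits infinitely many distinct covariance rules.

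\item The quadratic term in Theorem \ref{master} is needed even when $Q$ is deterministic. Let $V$ be the tensor product of the DFT of order $N/2$ with a plane rotation by an angle $\varphi$, and use two colors. Then $\Delta=\cos(2\varphi)\,uu^T$ for a real unit vector $u$. Let $w$ have length two, with diagonal letters whose entries are $\pm1$. Then $\mu_w=\xi_w=0$, and $T_w$ converges in law to $\cos(2\varphi)\,G_1G_2$, where $G_1,G_2$ are independent standard Gaussians.

\item Our results concern traces of polynomials. We have not treated general smooth test functions, for which one would need variance bounds that do not deteriorate with the degree. Nor have we determined for which ensembles the error $O(N^{-1/2})$ can be improved.
\end{enumerate}

\end{document}
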